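\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,url}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Vassilev that, in dimension at least
eleven, a quaternionic contact manifold has closed fundamental 4-form exactly when its
Biquard connection has zero torsion endomorphism. The equivalence and the integrability
of the vertical distribution are obtained without curvature, from $d^2=0$ and linear
algebra on a quaternionic line. The first Bianchi identity then shows that the qc scalar
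curvature is constant.
\end{abstract}

\title[The closed 4-form theorem in quaternionic contact geometry]
{A short proof of the closed 4-form theorem in quaternionic contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Quaternionic contact (qc) geometry, due to Biquard \cite{Biq}, is modelled on the sphere
at infinity of quaternionic hyperbolic space. A qc manifold $M^{4n+3}$ carries a
distribution $H$ of rank $4n$, cut out locally by three 1-forms whose differentials
define a quaternionic Hermitian structure on $H$. When $n>1$, the metric on $H$ singles
out a complement $V$ of $H$, spanned by three Reeb vector fields, and a linear connection,
the Biquard connection. The mixed part $T_\xi=T(\xi,\cdot)_{|H}$, $\xi\in V$, of its
torsion is called the torsion endomorphism. It vanishes on the quaternionic Heisenberg
group and on 3-Sasakian manifolds \cite{IMV}.

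Ivanov and Vassilev found that the vanishing of this tensor is detected by the fundamental
4-form $\Omega$ of the $Sp(n)Sp(1)$-structure on $H$. Our aim is a simpler proof of their
main result, \cite[Theorem~1.1]{IV}.

\begin{thrm}\label{main1}
On a connected qc manifold $(M^{4n+3},g,\Q)$ with $n>1$, the following are equivalent:
\begin{enumerate}
\item[i)] $d\Omega=0$;
\item[ii)] $T_\xi=0$ for all $\xi\in V$;
\item[iii)] $\mathbb L_{\xi_l}\Omega=0$ for each of the Reeb vector fields
$\xi_1,\xi_2,\xi_3$.
\end{enumerate}
When they hold, $V$ is integrable and the qc scalar curvature $Scal$ is constant.
\end{thrm}

The proof in \cite{IV} writes $d\Omega$ in terms of the Ricci 2-forms of the Biquard
connection and then relies on two results of Ivanov, Minchev and Vassilev. One expresses
the Ricci 2-forms through the components of the torsion. The other,
\cite[Theorem~4.9]{IMV}, says that ii) makes $Scal$ constant and $V$ integrable, and it
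rests on a system of divergence equations drawn from the Bianchi identities. Conti
\cite{C} gave a second proof by means of intrinsic torsion. It follows from his
description of the curvature of a canonical connection, obtained by a computation with
highest weight vectors.

The proof below takes from qc geometry only the definition of the Biquard connection. In
the spirit of \cite{C}, we read $d\Omega$ directly from the torsion. It has two
components. The first is the action of $T_\xi$ on $\Omega$, which vanishes only if
$T_\xi=0$, because the annihilator of $\Omega$ is $sp(n)\oplus sp(1)$. This last fact is
classical, see \cite[Chapter~9]{Sal}, and we include a proof. The second component is the
obstruction to the integrability of $V$. The main point is that, once the first component
vanishes, \emph{the identity $d(d\Omega)=0$ forces the second to vanish too}. Thus
integrability is proved before any curvature appears. After that the torsion is so simple
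that the first Bianchi identity gives the constancy of $Scal$. Neither the second Bianchi
identity nor the structure of a non-zero $T_\xi$ is needed.

The same formulas give the geometric characterizations in \cite[Theorem~1.2]{IV}, see
also \cite{IMV,IMV2}.

\begin{thrm}\label{main2}
On a connected qc manifold $(M^{4n+3},g,\Q)$ with $n>1$, the following are equivalent:
\begin{enumerate}
\item[a)] $d\Omega=0$;
\item[b)] every Reeb vector field preserves the metric $g$ and the bundle $\Q$ on $H$.
\end{enumerate}
If $Scal\neq0$, they are also equivalent to
\begin{enumerate}
\item[c)] $M$ is locally qc homothetic to a positive or negative 3-Sasakian manifold.
\end{enumerate}
The homothety factor can be taken to be $\frac{|Scal|}{16n(n+2)}$, and the sign is that
of $Scal$.
\end{thrm}

The list in \cite[Theorem~1.2]{IV} also contains the qc-Einstein condition. Its
equivalence with ii) is a theorem of \cite{IMV}, which we neither use nor reprove.

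\begin{rmrk}
In dimension seven neither of i) and ii) implies the other. Conti, Fern\'andez and
Santisteban \cite{CFS} found examples that satisfy i) but not ii). For the opposite
direction see Remark~\ref{seven}.
\end{rmrk}

\textbf{Organization of the paper.} Section~\ref{s:review} contains the definitions and
Section~\ref{s:str} the formula for $d\Omega$. Theorem~\ref{main1} is proved in
Section~\ref{s:main1} and Theorem~\ref{main2} in Section~\ref{s:main2}.

\begin{conv}\leavevmode
\begin{enumerate}[a)]
\item The vectors $X,Y,Z$ are horizontal (in $H$), $\xi,\xi',\xi''$ are vertical (in
$V$), and $A,B,C$ are arbitrary. We write $A=A_H+A_V$.
\item $e_1,\dots,e_{4n}$ is a local orthonormal frame of $H$.
\item $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\sum_{(ijk)}$ is the sum over
the three of them. The indices $l,m$ run over $1,2,3$.
\end{enumerate}
\end{conv}

\section{Quaternionic contact manifolds}\label{s:review}

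A qc manifold $(M^{4n+3},g,\Q)$ is given by a distribution $H$ of rank $4n$, a positive
definite metric $g$ on $H$, and a rank three bundle $\Q\subset End(H)$, subject to the
following local condition. The bundle $\Q$ is spanned by orthogonal almost complex
structures $I_1,I_2,I_3$ with $I_1I_2=-I_2I_1=I_3$, and $H$ is the kernel of a form
$\eta=(\eta_1,\eta_2,\eta_3)$ with
\begin{equation}\label{compat}
d\eta_l(X,Y)=2g(I_lX,Y).
\end{equation}
The triples $(\eta_l)$ and $(I_l)$ may be rotated together by an $SO(3)$-valued function
$\Psi$. A qc homothety replaces $\eta$ by $c\Psi\eta$ and $g$ by $cg$, where $c>0$ is a
constant. We write $sp(1)=\Q$, and $sp(n)$ for the skew-symmetric endomorphisms of $H$
commuting with $\Q$. These two spaces are orthogonal for the trace inner product on
$End(H)$.

The next theorem defines the Biquard connection. We state it in the form given in
\cite[Section~2]{IMV}.

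\begin{thrm}[\cite{Biq}]\label{biqcon}
If $n>1$, there is exactly one pair consisting of a complement $V$ of $H$ and a linear
connection $\nabla$, with torsion $T$, such that
\begin{enumerate}
\item[(B1)] $\nabla$ preserves $H$, $V$, $g$ and $\Q$;
\item[(B2)] $T(X,Y)=-[X,Y]_V$;
\item[(B3)] $T_\xi=T(\xi,\cdot)_{|H}$ is an endomorphism of $H$ orthogonal to
$sp(n)\oplus sp(1)$;
\item[(B4)] the isomorphism $\varphi:V\to\Q$, $\varphi(\xi)=\sum_l\eta_l(\xi)I_l$, is
parallel.
\end{enumerate}
The frame $\xi_1,\xi_2,\xi_3$ of $V$ dual to $\eta$ is characterized by
\begin{equation}\label{reeb}
\eta_l(\xi_m)=\delta_{lm},\qquad (\xi_l\hook d\eta_m+\xi_m\hook d\eta_l)_{|H}=0.
\end{equation}
\end{thrm}

The $\xi_l$ are the Reeb vector fields. Declaring them a positive orthonormal frame gives
$V$ an inner product $\langle\cdot,\cdot\rangle$ and a cross product, both parallel by
(B1) and (B4). The fundamental 2-forms and the fundamental 4-form are
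\[
\omega_l(A,B)=g(I_lA_H,B_H),\qquad \Omega=\sum_l\omega_l\wedge\omega_l .
\]
The form $\Omega$ is $Sp(n)Sp(1)$-invariant, so it is globally defined and
$\nabla\Omega=0$. By \eqref{compat} and (B2),
\begin{equation}\label{torH}
T(X,Y)=-[X,Y]_V=2\sum_l\omega_l(X,Y)\xi_l ,
\end{equation}
and these vectors span $V$. Finally, $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ is the
curvature, and $Scal=\sum_{a,b}g(R(e_a,e_b)e_b,e_a)$.

\section{The differential of the fundamental 4-form}\label{s:str}

An endomorphism $E$ of $H$ acts on $\Omega$ by
\[
(E\cdot\Omega)(Z_1,\dots,Z_4)=\sum_{p=1}^4\Omega(Z_1,\dots,EZ_p,\dots,Z_4).
\]
We extend $E\cdot\Omega$ by zero on $V$. Put
\[
W_i=T(\xi_j,\xi_k)_H=-[\xi_j,\xi_k]_H ,
\]
so that $V$ is integrable exactly when $W_1=W_2=W_3=0$.

\begin{prop}\label{str}
The fundamental 4-form satisfies
\begin{equation}\label{dOm}
d\Omega=\sum_l\eta_l\wedge(T_{\xi_l}\cdot\Omega)
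+\sum_{(ijk)}\eta_j\wedge\eta_k\wedge(W_i\hook\Omega).
\end{equation}
\end{prop}

\begin{proof}
For a local frame $(v_r)$ of $TM$ with dual coframe $(\theta^r)$ we have the standard
formula
\[
d\alpha=\sum_r\theta^r\wedge\nabla_{v_r}\alpha+\sum_r(\theta^r\circ T)\wedge(v_r\hook\alpha),
\]
since both sides are antiderivations that agree on functions and 1-forms. Take the frame
$(e_a,\xi_l)$ and $\alpha=\Omega$. As $\nabla\Omega=0$ and $\xi_l\hook\Omega=0$, only the
horizontal part of $T$ contributes. This part is $0$ on $(X,Y)$, is $T_{\xi_l}X$ on
$(\xi_l,X)$, and is $W_i$ on $(\xi_j,\xi_k)$, which gives \eqref{dOm}.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s:main1}

We need one pointwise lemma for each sum in \eqref{dOm}. Both are proved by evaluating on
a quaternionic line and a vector orthogonal to it, and this is where $n>1$ is used. In
both proofs $X$ is a unit vector, $X_l=I_lX$, and $Y$ is orthogonal to the quaternionic
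line $L=\mathrm{span}\{X,X_1,X_2,X_3\}$. Then
\begin{equation}\label{line}
\omega_l(X,X_i)=\omega_l(X_j,X_k)=\delta_{li},\qquad \omega_l(Y,L)=0 .
\end{equation}

\begin{lemma}\label{stab}
If $n>1$ and $E\cdot\Omega=0$, then $E\in sp(n)\oplus sp(1)$.
\end{lemma}

\begin{proof}
By \eqref{line}, $\Omega(Z,X_1,X_2,X_3)=6g(Z,X)$ and $\Omega(Y,Z,X_j,X_k)=2\omega_i(Y,Z)$
for every $Z$. Hence
\[
0=(E\cdot\Omega)(Y,X_1,X_2,X_3)=6g(EY,X)+2\sum_l g(I_lY,EI_lX)=2g(Y,\Phi X),
\]
where $\Phi=3E^t-\sum_lI_lEI_l$. So $\Phi$ preserves every quaternionic line: for
$Z\neq0$ we have $\Phi Z=q(Z)Z$ with a unique $q(Z)\in\mathbb R\,\Id\oplus sp(1)$. If $Z$
and $Z'$ lie on different lines, linearity gives $q(Z)=q(Z+Z')=q(Z')$. There is more than
one line, so $q$ is constant. Thus $\Phi=c\,\Id+J$ with $c\in\mathbb R$ and $J\in sp(1)$.

Let $PE=\frac14(E-\sum_lI_lEI_l)$ be the projection onto the endomorphisms commuting with
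$\Q$. It commutes with transposition, and $\Phi=3E^t-E+4PE$. Write $E=S+K$ with $S$
symmetric and $K$ skew-symmetric. Then
\[
2S+4PS=c\,\Id,\qquad 4(PK-K)=J .
\]
The second equation gives $K=PK-\frac14J\in sp(n)\oplus sp(1)$, so $K\cdot\Omega=0$.
Applying $P$ to the first gives $PS=\frac c6\Id$, and then $S=\frac c6\Id$. Now
$0=E\cdot\Omega=\frac{2c}3\Omega$, so $S=0$.
\end{proof}

\begin{lemma}\label{vert}
If $n>1$ and three horizontal vectors $W_1,W_2,W_3$ satisfy
\begin{equation}\label{sym}
\omega_i\wedge(W_j\hook\Omega)=\omega_j\wedge(W_i\hook\Omega)
\end{equation}
for all cyclic $(i,j,k)$, then $W_1=W_2=W_3=0$.
\end{lemma}

\begin{proof}
For $W\in H$ we have $W\hook\Omega=2\sum_l(W\hook\omega_l)\wedge\omega_l$. By
\eqref{line}, $(\omega_l\wedge\omega_m)(X,X_1,X_2,X_3)=2\delta_{lm}$, and so
\[
\big(\omega_m\wedge(W\hook\Omega)\big)(Y,X,X_1,X_2,X_3)=4g(I_mW,Y).
\]
As $n>1$, every $Y$ is orthogonal to some quaternionic line. Therefore \eqref{sym} gives
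$I_iW_j=I_jW_i$. Applying $I_k$ we get $I_jW_j=-I_iW_i$. Hence
$I_1W_1=-I_2W_2=I_3W_3=-I_1W_1$, and all three vectors vanish.
\end{proof}

\subsection{The equivalences and the integrability of $V$}
Since $\xi_l\hook\Omega=0$, Cartan's formula reads
$\mathbb L_{\xi_l}\Omega=\xi_l\hook d\Omega$. So i) implies iii).

By \eqref{dOm}, the restriction of $\xi_l\hook d\Omega$ to $H$ is $T_{\xi_l}\cdot\Omega$.
If iii) holds, Lemma~\ref{stab} puts $T_{\xi_l}$ in $sp(n)\oplus sp(1)$, to which it is
orthogonal by (B3). So iii) implies ii).

Assume ii). Then \eqref{dOm} becomes
$d\Omega=\sum_{(ijk)}\eta_j\wedge\eta_k\wedge(W_i\hook\Omega)$, and differentiating gives
\[
0=\sum_{(ijk)}\Big[(d\eta_j\wedge\eta_k-\eta_j\wedge d\eta_k)\wedge(W_i\hook\Omega)
+\eta_j\wedge\eta_k\wedge d(W_i\hook\Omega)\Big].
\]
Contract with one Reeb field $\xi_k$ and restrict to $H$. Every term that still has a
factor $\eta_l$ disappears, and by \eqref{compat} what remains is
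\[
0=2\omega_j\wedge(W_i\hook\Omega)-2\omega_i\wedge(W_j\hook\Omega).
\]
By Lemma~\ref{vert} all $W_i$ vanish. Thus $V$ is integrable and $d\Omega=0$, so ii)
implies i).

\subsection{The qc scalar curvature}
Assume the three conditions. We now know that $T(V,H)=0$ and that $T$ takes only vertical
values. The tensor $\sum_l\omega_l\otimes\xi_l$ in \eqref{torH} is parallel by (B1) and
(B4). Hence $(\nabla_AT)(B,C)=0$ if $B$ or $C$ is horizontal, and $T(T(A,B),C)=0$ if $C$
is horizontal. We apply the first Bianchi identity
\begin{equation}\label{bianchi}
\sum_{\mathrm{cyclic}}R(A,B)C=\sum_{\mathrm{cyclic}}\big[(\nabla_AT)(B,C)+T(T(A,B),C)\big]
\end{equation}
to three kinds of triples. We also use that, by (B4),
\begin{equation}\label{RV}
\varphi(R(A,B)\xi)=[R(A,B)_{|H},\varphi(\xi)] .
\end{equation}

\emph{The triple $(X,Y,\xi)$.} The horizontal and vertical parts of \eqref{bianchi} are
\[
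R(\xi,X)Y=R(\xi,Y)X,\qquad R(X,Y)\xi=T(T(X,Y),\xi).
\]
By the first, $g(R(\xi,X)Y,Z)$ is symmetric in $X,Y$. It is also skew-symmetric in $Y,Z$,
so it is zero. By \eqref{RV}, $R(\xi,X)$ vanishes on $V$ as well. In the second equation
$R(X,Y)$ is skew-symmetric on $V$ and the vectors $T(X,Y)$ span $V$. So
$\langle T(\xi,\xi'),\xi''\rangle$ is a 3-form on the rank three bundle $V$, and there is
a function $s$ with
\begin{equation}\label{s}
T(\xi,\xi')=-s\,\xi\times\xi',\qquad R(X,Y)\xi=-s\,T(X,Y)\times\xi .
\end{equation}

\emph{The triple $(X,\xi,\xi')$.} Since $R(V,H)=0$, \eqref{bianchi} reduces to
\[
R(\xi,\xi')X=(\nabla_XT)(\xi,\xi')=-ds(X)\,\xi\times\xi' .
\]
The left side is horizontal and the right side is vertical, so both vanish. Horizontal
vector fields and their brackets span $TM$, hence $s$ is constant. With \eqref{RV} we have
also shown that
\begin{equation}\label{Rxi}
R(\xi,A)=0 .
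\end{equation}

\emph{Horizontal triples.} It remains to identify $s$ with a multiple of $Scal$. This is
the trace computation familiar from quaternionic K\"ahler geometry \cite{Ish},
\cite[Chapter~14]{Bes}. As $\varphi(\xi\times\xi')=\frac12[\varphi(\xi),\varphi(\xi')]$,
equations \eqref{torH}, \eqref{RV} and \eqref{s} say that
\begin{equation}\label{RH}
R(X,Y)_{|H}+s\sum_l\omega_l(X,Y)I_l\in sp(n).
\end{equation}
Put $I=I_1$. The right side of \eqref{bianchi} vanishes on horizontal triples, so
\[
\sum_{a,b}g\big(R(e_b,Ie_b)e_a+R(Ie_b,e_a)e_b+R(e_a,e_b)Ie_b,\ Ie_a\big)=0 .
\]
The first of the three sums is $-16n^2s$, by \eqref{RH} and $sp(n)\perp I$. The second
becomes the third when the frame $(e_b)$ is replaced by $(Ie_b)$. By \eqref{RH} we have
$[R(X,Y),I]=2s\sum_{l=2}^3\omega_l(X,Y)II_l$ on $H$, so the third sum is
\[
Scal+2s\sum_{l=2}^3\sum_{a,b}\omega_l(e_a,e_b)\,\omega_l(e_b,e_a)=Scal-16ns .
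\]
Therefore $Scal=8n(n+2)s$, which is constant. This proves Theorem~\ref{main1}. \qed

\begin{rmrk}
The formula $T(\xi,\xi')_V=-s\,\xi\times\xi'$ and the relation $Scal=8n(n+2)s$ are known
for all qc manifolds, from \cite{Biq} and \cite{IMV} respectively. Projections of the
first Bianchi identity are also used in \cite{IMV,Hl}. We derived the case we need so
that the proof depends on Theorem~\ref{biqcon} alone.
\end{rmrk}

\section{Proof of Theorem~\ref{main2}}\label{s:main2}

The Lie derivative along $\xi_l$ acts on tensors on $H$ through
$X\mapsto[\xi_l,X]_H=\nabla_{\xi_l}X-T_{\xi_l}X$. By (B1) it preserves $g$ and $\Q$ exactly
when $T_{\xi_l}\in sp(n)\oplus sp(1)$, which by (B3) means $T_{\xi_l}=0$. So a) and b) are
equivalent by Theorem~\ref{main1}.

For $\epsilon=\pm1$, the cone $M\times\mathbb R^+$ has a local almost hyperhermitian
structure with metric and fundamental forms
\[
t^2g+\epsilon\Big(dt^2+t^2\sum_l\eta_l^2\Big),\qquad
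F_i=t\,dt\wedge\eta_i+t^2(\omega_i+\epsilon\,\eta_j\wedge\eta_k).
\]
As in \cite{IV}, we call $\eta$ 3-Sasakian of sign $\epsilon$ if this structure is
hyperk\"ahler. By Hitchin's lemma \cite[Lemma~6.8]{Hit}, which holds in any signature, an
almost hyperhermitian structure is hyperk\"ahler exactly when its three fundamental forms
are closed. As observed in \cite{IV}, this amounts here to
\begin{equation}\label{sas}
d\eta_i=2\omega_i+2\epsilon\,\eta_j\wedge\eta_k .
\end{equation}
Indeed, \eqref{sas} is the $dt$-component of $dF_i=0$, and it implies
$2F_i=d(t^2\eta_i)$.

Differentiating \eqref{sas} gives
$d\omega_i=2\epsilon(\eta_j\wedge\omega_k-\eta_k\wedge\omega_j)$, so
$d\Omega=2\sum_l\omega_l\wedge d\omega_l=0$. A qc homothety leaves $V$ unchanged, by
\eqref{reeb}, and multiplies $\Omega$ by a constant. Hence c) implies a).

For the converse we use the connection
$\widetilde\nabla_A\xi=\nabla_A\xi+sA_V\times\xi$ on $V$, introduced in
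\cite[Section~4]{IMV2}. It preserves the inner product. Since $s$ is constant, its
curvature is
\[
\widetilde R(A,B)\xi=R(A,B)\xi+s\,T(A,B)\times\xi+s^2(A_V\times B_V)\times\xi ,
\]
which is zero by \eqref{s} and \eqref{Rxi}. After a local rotation of $\eta$ we may
therefore assume that the $\xi_l$ are $\widetilde\nabla$-parallel, that is,
$\nabla_A\xi_l=-sA_V\times\xi_l$. Then $[X,\xi_l]_V=\nabla_X\xi_l=0$ and
\[
[\xi_j,\xi_k]=\nabla_{\xi_j}\xi_k-\nabla_{\xi_k}\xi_j-T(\xi_j,\xi_k)=-s\,\xi_i .
\]
Together with \eqref{compat} this says that $d\eta_i=2\omega_i+s\,\eta_j\wedge\eta_k$. If
$s\neq0$, the form $\frac{|s|}2\eta=\frac{|Scal|}{16n(n+2)}\eta$ satisfies \eqref{sas}
with $\epsilon=\mathrm{sign}(s)$. This proves Theorem~\ref{main2}. \qed

\begin{rmrk}\label{seven}
Nothing above depends on this remark, which shows that $n>1$ is needed for
ii)$\,\Rightarrow\,$i). In dimension seven the Biquard connection exists whenever
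\eqref{reeb} has a solution \cite{D}, and Proposition~\ref{str} remains valid.

Take the seven dimensional quaternionic Heisenberg group, with left-invariant orthonormal
horizontal frame $X_0$, $X_l=I_lX_0$, central Reeb fields $\xi_l$, and
$[X_0,X_i]=[X_j,X_k]=-2\xi_i$. Let $x$ be the coordinate with $X_0x=1$ and
$X_lx=\xi_lx=0$. On $\{x>0\}$ put $\bar\eta=\eta/x$ and $\bar g=g/x$. The fields
$\bar\xi_l=x\xi_l+\frac12X_l$ satisfy
$\bar\xi_l\hook d\bar\eta_m=(X_l\hook\omega_m+\delta_{lm}dx)/x$. This is skew-symmetric in
$l,m$, so they are the Reeb fields of $\bar\eta$. Modulo their span $\bar V$ we have
$\xi_l\equiv-X_l/(2x)$, and therefore
\[
[\bar\xi_i,X_0]=[\bar\xi_i,X_i]=0,\qquad [\bar\xi_i,X_j]\equiv\frac{X_k}{2x},\qquad
[\bar\xi_i,X_k]\equiv-\frac{X_j}{2x},\qquad [\bar\xi_j,\bar\xi_k]\equiv\frac{X_i}{4x}.
\]
As $\bar\xi_ix=0$, the first three formulas show that
$\bar T_{\bar\xi_i}=\bar\nabla_{\bar\xi_i}-[\bar\xi_i,\cdot\,]_H$ is skew-symmetric. It is
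also orthogonal to $sp(1)\oplus sp(1)=so(4)$, so it vanishes. By the last formula $\bar V$
is not integrable, and $d\bar\Omega\neq0$ by \eqref{dOm}. This example contradicts the
assertion, made in \cite[Remark~1.3]{IV} and in \cite[Section~3]{IMV2}, that ii) implies
i) in dimension seven. The results of those papers for $n>1$ are not affected.
\end{rmrk}

\end{document}
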